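\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\COP}{\mathcal{COP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{On the relation between the Parrilo and the Pe\~na--Vera--Zuluaga approximations of the copositive cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work we compare the two standard semi-definite hierarchies of inner approximations of the copositive cone. The Parrilo cones $\K_n^{(r)}$ use squares of polynomials whose degree grows with $r$. The Pe\~na--Vera--Zuluaga cones $\Q_n^{(r)} \subset \K_n^{(r)}$ use only squares of linear forms. We prove that for every $n$ the two hierarchies have the same union. Hence matrix inequalities of size $n \times n$ suffice whenever any Parrilo certificate exists, and in particular for every copositive $5 \times 5$ matrix. We also show that $\Q_n^{(r)} = \K_n^{(r)}$ only if $n \leq 4$ or $r \leq 1$, and that the passage to linear forms can increase the level quadratically.
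\end{abstract}

\section{Introduction}

Let $A$ be a real symmetric $n \times n$ matrix and $q(x) = x^TAx$. If $q$ is nonnegative on $\R_+^n$, then $A$ is \emph{copositive}, and we write $A \in \COP^n$. Linear optimization over this cone includes standard quadratic programming and the stable set problem \cite{dKP}. For computations the cone is therefore replaced by semi-definite representable subcones.

Set $\sigma = x_1 + \dots + x_n$. The Parrilo cone $\K_n^{(r)}$ \cite{Parrilo,dKP} consists of those $A$ for which $\sigma^r q$ becomes a sum of squares after the substitution $x_i \mapsto x_i^2$. The cone $\Q_n^{(r)}$ of Pe\~na, Vera and Zuluaga \cite{PVZ,ZVP} consists of those $A$ for which
\begin{equation} \label{Qcert}
\sigma^r q = \sum_{|\beta| = r} x^{\beta} q_{\beta} + p,
\end{equation}
where the $q_{\beta}$ are positive semi-definite quadratic forms and $p$ has nonnegative coefficients. The matrix inequalities describing $\Q_n^{(r)}$ have size $n$ at every level, while those describing $\K_n^{(r)}$ reach size $\binom{n + \lfloor r/2 \rfloor}{\lfloor r/2 \rfloor + 1}$. One has $\Q_n^{(r)} \subset \K_n^{(r)}$, with equality for $r \leq 1$ \cite{PVZ}, and for $n \leq 4$ all these cones equal $\COP^n$ \cite{Diananda}.

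Each hierarchy exhausts the interior of $\COP^n$. Optimal solutions of copositive programs lie on the boundary, however, and there the two hierarchies have been studied separately. Schweighofer and Vargas \cite{SV} proved that $\COP^5 = \bigcup_r \K_5^{(r)}$, and that the matrices arising from the stable set problem lie in some Parrilo cone. No fixed level suffices for $\COP^5$ \cite{DDGH}, and the first levels for $n = 5$ are separated in \cite{SZ}. Lower bounds on the level in the smaller hierarchy are given in \cite{VVD}. Baek and Vargas \cite{BV} recently proved the de Klerk--Pasechnik conjecture by a certificate of the form \eqref{Qcert}, and found copositive matrices with entries in $\{0,\pm1\}$ outside both hierarchies. These results leave the question whether squares of high degree are ever needed. To our knowledge it has been open even for $n = 5$.

We answer this question for all $n$: every matrix in some $\K_n^{(r)}$ lies in some $\Q_n^{(r')}$ (Theorem~\ref{th:union}). The main tool is the zero set of $A$. Every summand of a certificate has to vanish at the zeros, which confines the Gram matrices to certain subspaces. This was exploited at level one in \cite{LV} and \cite[Lemma 4.1]{HA}, and for the cones $\Q_n^{(r)}$ in \cite{VVD}. In Section~\ref{sec:local} we use it to extract quadratic data from a certificate of arbitrary degree. In Section~\ref{sec:global} we assemble these data into a certificate \eqref{Qcert} by the method of pure states of Burgdorf, Scheiderer and Schweighofer \cite{BSS}, a variant of which was applied to copositivity in \cite{SV}.

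In Section~\ref{sec:levels} we compare the individual levels. By means of scalings of the Horn matrix we show that $\Q_n^{(r)} \neq \K_n^{(r)}$ for all $n \geq 5$ and $r \geq 2$, and that $r'$ may have to be of order $r^2$ (Theorem~\ref{th:levels}).

\subsection{Notations and preliminaries}

We write $[n] = \{1,\dots,n\}$ and denote the standard simplex by $\Delta$. For $T \subset [n]$ let $\pi_T = \prod_{i \in T} x_i$, and let $A_T$ and $v_T$ be the corresponding principal submatrix and subvector.

Let $\mathcal P$ be the set of finite sums of polynomials $\pi_T g^2$ with $g \in \R[x]$. It is closed under addition and multiplication. A polynomial $f$ is in $\mathcal P$ if and only if $f(x_1^2,\dots,x_n^2)$ is a sum of squares, as one sees by averaging over sign changes of the variables \cite{ZVP}. Thus $A \in \K_n^{(r)}$ means that
\begin{equation} \label{Kcert}
\sigma^r q = \sum_{\nu} \pi_{T_{\nu}} g_{\nu}^2
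\end{equation}
for finitely many sets $T_{\nu} \subset [n]$ and polynomials $g_{\nu}$.

Let $A$ be copositive. A \emph{zero} of $A$ is a non-zero vector $u \geq 0$ with $q(u) = 0$. The set $I = \{ i \mid u_i > 0 \}$ is then called a \emph{zero support}. Since $u$ minimizes $q$ on $\R_+^n$, we have $Au \geq 0$, $(Au)_I = 0$ and $A_I \succeq 0$. For non-empty $T \subset [n]$ define
\[ V_T = \{ v \in \R^n \mid v_j = 0 \ \forall\ j \notin T, \ (Av)_T = 0 \}.
\]
The zeros with support $I$ are exactly the vectors of $V_I$ which are positive on $I$. They form an open subset of $V_I$. As in \cite{DH,HA}, we consider along with $I$ the larger set $J = \{ j \mid (Au)_j = 0 \}$.

\begin{lemma} \label{lem:spaces}
Let $u,I,J$ be as above. Then $(Av)_J = 0$ for all $v \in V_I$, and $V_T \subset V_I$ for all non-empty $T \subset I$. In particular, $J = J(I)$ depends only on $I$.
\end{lemma}

\begin{proof}
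For $v \in V_I$ and small $\varepsilon > 0$ the vectors $u \pm \varepsilon v$ are zeros. Hence $Au \pm \varepsilon Av \geq 0$, which gives $(Av)_J = 0$. Applying this to two zeros with support $I$ shows that they define the same set $J$. Finally, every $v \in V_T$ satisfies $q(v) = 0$, and $A_I \succeq 0$ yields $(Av)_I = 0$.
\end{proof}

\section{Quadratic data of a Parrilo certificate} \label{sec:local}

In this section and the next we fix a matrix $A \in \K_n^{(r)}$ and a representation \eqref{Kcert}. We first expand this identity to second order at the zeros of $A$.

\begin{lemma} \label{lem:local}
Let $I$ be a zero support and $J = J(I)$. Then $A_J = P^I + N^I$, where $P^I \succeq 0$, the matrix $N^I$ is entry-wise nonnegative with zero diagonal, and the following holds for every $\nu$ with $T_{\nu} \subset J$.
\begin{itemize}
\item[(a)] If $|T_{\nu} \setminus I| \leq 1$, then $g_{\nu}$ vanishes on $V_I$.
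\item[(b)] If $T_{\nu} \subset I$, then $(\nabla g_{\nu}(v))_J$ is in the range of $P^I$ for all $v \in V_I$.
\item[(c)] If $T_{\nu} \setminus I = \{j,k\}$ with $j \neq k$, and $g_{\nu}$ does not vanish identically on $V_I$, then $N^I_{jk} > 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be a zero with support $I$, and insert $x = u + z$ into \eqref{Kcert}, where $z_j = 0$ for $j \notin J$. The summands with $T_{\nu} \not\subset J$ disappear. Since $q(u+z) = q(z)$, the left-hand side equals $\sigma(u)^r q(z)$ up to terms of order at least 3.

Comparison of the constant terms gives $g_{\nu}(u) = 0$ whenever $T_{\nu} \subset I$. For $j \in J \setminus I$ the coefficient of $z_j$ on the right-hand side is then the sum of the numbers $\pi_{T_{\nu} \cap I}(u) g_{\nu}(u)^2$ over all $\nu$ with $T_{\nu} \setminus I = \{j\}$. Hence $g_{\nu}(u) = 0$ for these $\nu$ as well, and their summands have order at least 3. The quadratic terms yield
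\[ \sigma(u)^r q(z) = \sum_{T_{\nu} \subset I} \pi_{T_{\nu}}(u) \bigl( \nabla g_{\nu}(u)^T z \bigr)^2 + \sum_{\substack{T_{\nu} \subset J \\ |T_{\nu} \setminus I| = 2}} \pi_{T_{\nu} \cap I}(u) g_{\nu}(u)^2 \, \pi_{T_{\nu} \setminus I}(z).
\]
This is a decomposition $A_J = P(u) + N(u)$ of the required kind.

Let $P^I,N^I$ be the averages of $P(u),N(u)$ over finitely many zeros with support $I$. We choose these zeros such that the range of $P^I$ contains the range of every $P(u)$, and $N^I$ is positive at every position where some $N(u)$ is positive. The claims now follow, because the zeros with support $I$ form a non-empty open subset of $V_I$ and the conditions in (a),(b) are polynomial in $v$.
\end{proof}

Assertions (a),(b) extend to the complexification of $V_I$. Let $L_I$ be the space of linear forms $c^Tx_J$ with $c$ in the range of $P^I$. We define $\mathfrak a_I \subset \R[x]$ as the ideal generated by
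\[ x_l \quad (l \notin J), \qquad \ell^2 \quad (\ell \in L_I), \qquad x_jx_k \quad (N^I_{jk} > 0).
\]
With $q_I(x) = x_J^TA_Jx_J$ we have
\begin{equation} \label{split}
q = q_I + \sum_{l \notin J} x_l \lambda_l, \qquad \lambda_l = 2\sum_{j \in J} A_{lj}x_j + \sum_{j \notin J} A_{lj}x_j.
\end{equation}
Hence $q \in \mathfrak a_I$. At every zero $u$ with support $I$ we have $\lambda_l(u) = 2(Au)_l > 0$.

We collect the data of all zero supports $I$ in the polynomial
\[ w = \sum_{i=1}^n x_i (Ax)_i^2 + \sum_I \pi_I \Bigl( q_I + \sum_{l \notin J(I)} x_l \Bigr).
\]
The next result says that the contributions of different supports are compatible.

\begin{lemma} \label{lem:compatible}
We have $w \in \mathfrak a_I$ for every zero support $I$.
\end{lemma}

\begin{proof}
Write $J = J(I)$, $P = P^I$, $N = N^I$. If $i \notin J$, then $x_i \in \mathfrak a_I$. If $i \in J$, then $(Ax)_i \equiv (Px_J)_i + (Nx_J)_i$ modulo $\mathfrak a_I$, and both $(Px_J)_i^2$ and $x_i(Nx_J)_i$ are in $\mathfrak a_I$. In either case $x_i(Ax)_i^2 \in \mathfrak a_I$.

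Let now $u'$ be a zero with support $I'$, and let $l \notin J(I')$. We claim that $\pi_{I'}x_l \in \mathfrak a_I$. This is clear unless $I' \cup \{l\} \subset J$. In that case $u'_J$ is a zero of $P + N$, so $Pu'_J = 0$ and $(Nu'_J)_l = (Au')_l > 0$. Thus $N_{il} > 0$ for some $i \in I'$, which proves the claim. Formula \eqref{split} for $I'$ and the inclusion $q \in \mathfrak a_I$ then give $\pi_{I'}q_{I'} \in \mathfrak a_I$.
\end{proof}

We also have to expand \eqref{Kcert} at points outside the orthant. Given $T \subset [n]$, call a polynomial \emph{$T$-admissible} if it lies in $\mathfrak a_I$ for all zero supports $I \supset T$ and is of one of the forms $1$, $x_j$, $x_jx_k$ or $\ell^2$, with $\ell$ a real linear form.

\begin{lemma} \label{lem:outside}
Let $y \in \C^n$ with $\sigma(y) = 1$, set $T = \{ i \mid y_i \neq 0 \}$, and suppose that $(Ay)_T = 0$. Then $q$ lies in the ideal of $\R[x]$ generated by the $T$-admissible polynomials.
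\end{lemma}

\begin{proof}
If no zero support contains $T$, then $1$ is $T$-admissible. Otherwise let $J^*$ be the union of the sets $J(I)$ over all zero supports $I \supset T$. The variables $x_j$ with $j \notin J^*$ are $T$-admissible, so it suffices to consider $q(z)$ for vectors $z$ vanishing outside $J^*$.

By Lemma~\ref{lem:spaces} the real and imaginary parts of $y$ lie in $V_I$ for each such $I$, and $(Ay)_{J^*} = 0$. Hence $q(y+z) = q(z)$. After insertion of $x = y + z$ the quadratic part of the left-hand side of \eqref{Kcert} is $q(z)$. On the right-hand side only summands with $T_{\nu} \subset J^*$ and $|T_{\nu} \setminus T| \leq 2$ can contribute to the quadratic part. We distinguish three cases.

Let $T_{\nu} \subset T$. Then $g_{\nu}(y) = 0$ by Lemma~\ref{lem:local}(a). The contribution is a multiple of $(\ell + \sqrt{-1}\,\ell')^2$, where $\ell,\ell'$ are the real and imaginary parts of the differential of $g_{\nu}$ at $y$. By (b) the restrictions of $\ell,\ell'$ to the coordinates in $J(I)$ belong to $L_I$ for every zero support $I \supset T$. Hence $\ell^2$, $\ell'^2$ and $(\ell + \ell')^2$ are $T$-admissible, and the contribution is a complex linear combination of them.

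Let $T_{\nu} \setminus T = \{j\}$. Choose $I \supset T$ with $j \in J(I)$. Then (a) gives $g_{\nu}(y) = 0$, and the summand has order at least 3.

Let $T_{\nu} \setminus T = \{j,k\}$ with $j \neq k$. The contribution is a multiple of $g_{\nu}(y)^2z_jz_k$. Suppose $g_{\nu}(y) \neq 0$ and let $I \supset T$ be a zero support. If $j$ or $k$ is outside $J(I)$, then $x_jx_k \in \mathfrak a_I$. Otherwise (a) forces $T_{\nu} \setminus I = \{j,k\}$, and $x_jx_k \in \mathfrak a_I$ by (c). Thus $x_jx_k$ is $T$-admissible.

Summing the contributions and taking real parts completes the proof.
\end{proof}

\section{Equality of the two unions} \label{sec:global}

In this section we construct a certificate \eqref{Qcert} for $A$. We work in the ring $R = \R[x]/(\sigma - 1)$ and use the same symbols for polynomials and their classes. Let $\mathcal M \subset R$ be the convex cone generated by the products $x^{\beta}\ell^2$ of a monomial and the square of a linear form. It contains every monomial $x^{\beta} = x^{\beta}\sigma^2$ and is stable under multiplication by the $x_i$. By Lemma~\ref{lem:local} it contains each summand of $w$.

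Our aim is the inclusion $q \in \mathcal M$. The argument has two steps. We first show that $q$ belongs to
\[ \mathfrak d = \{ f \in R \mid cw \pm f \in \mathcal M \mbox{ for some } c \geq 0 \}.
\]
We then show that no linear functional on $\mathfrak d$ separates $q$ from $\mathcal M$.

\begin{lemma} \label{lem:ideal}
The set $\mathfrak d$ is an ideal of $R$. If $f_1,f_2 \in \mathcal M$ and $f_1 + f_2 \in \mathfrak d$, then $f_1 \in \mathfrak d$. Moreover, $\mathfrak d$ contains $w$, all $x_i(Ax)_i^2$, and $\pi_I\mathfrak a_I$ for all zero supports $I$.
\end{lemma}

\begin{proof}
Clearly $\mathfrak d$ is a linear subspace containing $w$. The first two claims follow from the identities
\[ cw \pm x_if = x_i(cw \pm f) + c\sum_{j \neq i} x_jw, \qquad cw - f_1 = (cw - f_1 - f_2) + f_2.
\]
The second claim shows that every summand of $w$ is in $\mathfrak d$. Let $f = \ell^2$ or $f = x_jx_k$ be a generator of $\mathfrak a_I$. Then $q_I - \varepsilon f \in \mathcal M$ for small $\varepsilon > 0$, and hence $\pi_If \in \mathfrak d$.
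\end{proof}

\begin{lemma} \label{lem:powers}
Let $T \subset [n]$ be non-empty and let $f$ be $T$-admissible. Then $\pi_T^mf \in \mathfrak d$ for some $m$.
\end{lemma}

\begin{proof}
Consider the ideal $\mathfrak b = \{ g \in R \mid gf \in \mathfrak d \} \supset \mathfrak d$. We prove by descending induction that $\pi_U$ is in the radical $\sqrt{\mathfrak b}$ for all $U \supset T$.

If $U$ is a zero support, then $f \in \mathfrak a_U$, and $\pi_U \in \mathfrak b$ by Lemma~\ref{lem:ideal}. Otherwise the kernel of $A_U$ contains no positive vector. By Stiemke's lemma there is a vector $c$ such that $d = A_Uc$ is nonnegative and non-zero. The linear form $\sum_{i \in U} d_ix_i$ is then a linear combination of the forms $(Ax)_i$ with $i \in U$ and $x_j$ with $j \notin U$. Now $\pi_U(Ax)_i \in \sqrt{\mathfrak b}$ for $i \in U$ by Lemma~\ref{lem:ideal}, and $\pi_Ux_j \in \sqrt{\mathfrak b}$ for $j \notin U$ by induction. Therefore
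\[ \Bigl( \pi_U \sum_{i \in U} d_ix_i \Bigr)^m f \in \mathfrak d
\]
for some $m$. Since $f \in \mathcal M$ and $d \geq 0$, expanding the power writes this element as a sum of elements of $\mathcal M$. Lemma~\ref{lem:ideal} gives $(\pi_Ux_i)^mf \in \mathfrak d$ for any $i \in U$ with $d_i > 0$. Hence $\pi_U^{2m} \in \mathfrak b$.
\end{proof}

\begin{lemma} \label{lem:member}
We have $q \in \mathfrak d$.
\end{lemma}

\begin{proof}
By Hilbert's Nullstellensatz it suffices to find, for every $y \in \C^n$ with $\sigma(y) = 1$, an element $g \in R$ with $gq \in \mathfrak d$ and $g(y) \neq 0$. If $y_i(Ay)_i \neq 0$ for some $i$, take $g = x_i(Ax)_i^2$. Otherwise Lemmas~\ref{lem:outside} and \ref{lem:powers} show that we may take a power of $\pi_T$, where $T = \{ i \mid y_i \neq 0 \}$.
\end{proof}

For the second step, call a linear functional $\varphi$ on $\mathfrak d$ a \emph{state} if it is nonnegative on $\mathcal M \cap \mathfrak d$ and $\varphi(w) = 1$. The following lemma is a special case of the results of \cite{BSS}. We include its short proof.

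\begin{lemma} \label{lem:state}
Suppose $q \notin \mathcal M$. Then there exist a state $\varphi$ and a point $y \in \Delta$ such that $\varphi(q) \leq 0$ and $\varphi(gf) = g(y)\varphi(f)$ for all $g \in R$, $f \in \mathfrak d$.
\end{lemma}

\begin{proof}
We have $w \neq 0$ in $R$, since otherwise $\pm q \in \mathcal M$ by Lemma~\ref{lem:member}. The elements of $\mathcal M$ are nonnegative on $\Delta$, and $w$ is positive at some point of $\Delta$. Hence $\rho(f) = \inf\{ c \in \R \mid cw - f \in \mathcal M \}$ is a finite sublinear function on $\mathfrak d$. The assumption $q \notin \mathcal M$ gives $\rho(-q) \geq 0$. By the Hahn--Banach theorem there is a linear functional $\varphi \leq \rho$ with $\varphi(-q) = \rho(-q)$. It is a state, and $\varphi(q) \leq 0$.

The states form a convex set which is compact in the topology of pointwise convergence. By the Krein--Milman theorem we may assume that $\varphi$ is an extreme point of this set. The functionals $\varphi_i(f) = \varphi(x_if)$ are nonnegative on $\mathcal M \cap \mathfrak d$, and their sum is $\varphi$. The numbers $y_i = \varphi_i(w)$ thus define a point $y \in \Delta$. If $y_i = 0$, then $\varphi_i = 0$ by definition of $\mathfrak d$. So $\varphi$ is a convex combination of the states $\varphi_i/y_i$ with $y_i > 0$, and extremality yields $\varphi_i = y_i\varphi$ for all $i$.
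\end{proof}

We can now prove the main result.

\begin{theorem} \label{th:union}
For every $n$ we have $\bigcup_{r \geq 0} \Q_n^{(r)} = \bigcup_{r \geq 0} \K_n^{(r)}$.
\end{theorem}

\begin{proof}
Let $A \in \K_n^{(r)}$ as above. Suppose $q \notin \mathcal M$, and let $\varphi,y$ be as in Lemma~\ref{lem:state}.

If $q(y) > 0$, then $y_i(Ay)_i > 0$ for some $i$, and hence $w(y) > 0$. But $w(y)\varphi(q) = \varphi(wq) = q(y) > 0$ contradicts $\varphi(q) \leq 0$.

So $y$ is a zero of $A$. Let $I$ be its support. By \eqref{split},
\[ 0 \geq \pi_I(y)\varphi(q) = \varphi(\pi_Iq_I) + \sum_{l \notin J(I)} \lambda_l(y)\varphi(\pi_Ix_l).
\]
All terms on the right are nonnegative and $\lambda_l(y) > 0$, so $\varphi(\pi_Iq_I) = 0$ and $\varphi(\pi_Ix_l) = 0$. For each of the remaining generators $f$ of $\mathfrak a_I$ we have $q_I - \varepsilon f \in \mathcal M$ for small $\varepsilon > 0$, and hence $\varphi(\pi_If) = 0$. Thus $\varphi$ vanishes on $\pi_I\mathfrak a_I$. Lemma~\ref{lem:compatible} now gives $0 = \varphi(\pi_Iw) = \pi_I(y) > 0$, a contradiction.

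We conclude that $q = \sum_{\mu} x^{\beta_{\mu}}\ell_{\mu}^2$ in $R$. For $r' \geq \max_{\mu} |\beta_{\mu}|$ the forms $\sigma^{r'}q$ and $\sum_{\mu} \sigma^{r' - |\beta_{\mu}|}x^{\beta_{\mu}}\ell_{\mu}^2$ have the same degree and agree on the hyperplane $\sigma = 1$. Hence they are equal, and $A \in \Q_n^{(r')}$. The other inclusion follows from $\Q_n^{(r)} \subset \K_n^{(r)}$.
\end{proof}

Together with the equality $\COP^5 = \bigcup_r \K_5^{(r)}$ from \cite{SV} this has the following consequence.

\begin{corollary}
Every copositive $5 \times 5$ matrix lies in some cone $\Q_5^{(r)}$. \qed
\end{corollary}

\section{Comparison of the individual levels} \label{sec:levels}

In this section we show that the level cannot be preserved in Theorem~\ref{th:union}. Let $H$ be the Horn matrix, i.e., the circulant matrix with first row $(1,-1,1,1,-1)$. With indices taken modulo 5, set
\[ h = x^THx, \qquad \ell_i = (Hx)_i, \qquad \mu_i = x_ix_{i+2}x_{i+3}.
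\]
We start from the identity
\begin{equation} \label{horn}
x_ih = x_i\ell_i^2 + 4(\mu_{i+2} + \mu_{i+3} - \mu_i),
\end{equation}
which underlies the known level-one certificates for $H$ and its scalings \cite{Parrilo,LV}. Put $s = 4x_2 + x_3 + x_4 + 4x_5$. By \eqref{horn} we have
\begin{equation} \label{levelone}
(cx_1 + s)h = \mbox{sum of terms } x_i\ell_i^2 \mbox{ and } \mu_i \mbox{ with nonnegative weights}
\end{equation}
for $0 \leq c \leq 2$. Indeed, the weights of $\mu_1,\dots,\mu_5$ are $4(2-c)$, $4$, $4(3+c)$, $4(3+c)$, $4$.

For $\kappa > 2$ define $H_{\kappa} = DHD$, where $D = \operatorname{diag}(\kappa,4,1,1,4)^{-1}$. After the substitution $x \mapsto D^{-1}x$, membership of $H_{\kappa}$ in $\Q_5^{(r)}$ or $\K_5^{(r)}$ means that $(\kappa x_1 + s)^rh$ has a representation as on the right-hand side of \eqref{Qcert} or \eqref{Kcert}, respectively.

\begin{lemma} \label{lem:Qlevel}
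If $\kappa \leq 2r$, then $H_{\kappa} \in \Q_5^{(r)}$. If $H_{\kappa} \in \Q_5^{(r)}$, then $(1 + 2/\kappa)^r \geq \frac95$.
\end{lemma}

\begin{proof}
For $\kappa \leq 2r$ we have $(\kappa x_1 + s)^r = \frac12\kappa^rx_1^{r-1}(2x_1 + s) + sg$, where $g$ has nonnegative coefficients. The first claim hence follows from \eqref{levelone}.

Suppose that $(\kappa x_1 + s)^rh = \sum_{\beta} x^{\beta}q_{\beta} + p$, and let $q_0$ be the quadratic form belonging to the monomial $x_1^r$. The vectors
\[ (1,1,0,0,0), \quad (1,0,0,0,1), \quad (1,2,1,0,0), \quad (1,0,0,1,2)
\]
are zeros of $H$ with positive first entry, so $q_0$ and $p$ vanish at them. These vectors span the kernel of $\ell_1$, and hence $q_0$ is a multiple of $\ell_1^2$. Moreover, $p$ does not contain the monomial $x_1^{r+2}$. Evaluation at $(1,0,0,0,0)$ now gives $q_0 = \kappa^r\ell_1^2$. At the point $(1,0,1,1,0)$ we have $h = 5$, $\ell_1 = 3$, $s = 2$, and therefore $5(\kappa + 2)^r \geq 9\kappa^r$.
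\end{proof}

\begin{lemma} \label{lem:Klevel}
We have $H_{\kappa} \in \K_5^{(r)}$ in each of the following cases:
\begin{itemize}
\item[(a)] $r \geq 2$ and $2 < \kappa \leq 2/\sin^2\frac{\pi}{2r}$;
\item[(b)] $r = 2$ and $\kappa = 6$;
\item[(c)] $r = 3$ and $\kappa = \frac{28}{3}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Set $\tau = \frac{2}{\kappa - 2}$, so that $\tau \geq \tan^2\frac{\pi}{2r}$. With $C_r$ the Chebyshev polynomial of degree $r$, let
\[ G(t) = \frac12 - \frac12 C_r\Bigl( \cos\frac{\pi}{r} - \Bigl( 1 - \cos\frac{\pi}{r} \Bigr)\frac{t}{\tau} \Bigr).
\]
For $t \in [0,1]$ the argument of $C_r$ lies in $[-1,1]$, and hence $0 \leq G(t) \leq 1$. Further $G(-\tau) = 0$ and $G(0) = 1$. Thus $1 = (t + \tau)G_1(t) + tG_2(t)$, where $G_1,G_2$ have degree $r - 1$ and are nonnegative on $[0,1]$. We insert $t = s/(\kappa x_1 + s)$ and use $(t + \tau)(\kappa x_1 + s) = (1 + \tau)(2x_1 + s)$. This yields
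\[ (\kappa x_1 + s)^r = (2x_1 + s)g_1 + sg_2,
\]
where $g_1,g_2$ are binary forms in $x_1,s$ which are nonnegative for $x_1,s \geq 0$. Such a form is a product of linear forms with nonnegative coefficients and positive semi-definite quadratic forms, so it lies in $\mathcal P$. By \eqref{levelone} we get $(\kappa x_1 + s)^rh \in \mathcal P$.

(b) Put $a = x_3 + x_4$ and $b = x_2 + x_5$. Expanding both sides, one checks that
\begin{align*}
(6x_1 + a)^2h = {} & (6x_1\ell_1 - x_3\ell_3 - x_4\ell_4)^2 + 24x_1(x_3\ell_3^2 + x_4\ell_4^2) + 4x_3x_4(\ell_3 - x_1)^2 \\
& + 4x_2x_5(x_3 - x_4)^2 + 8\mu_1(a + 2b) + 72x_1x_2x_5a + 16x_2x_3x_4x_5 \\
& + 4\mu_3(18x_1 - 7x_3 + x_4 - 6x_5) + 4\mu_4(18x_1 - 7x_4 + x_3 - 6x_2).
\end{align*}
The terms in the first two lines are in $\mathcal P$. Now $(6x_1 + s)^2 = (6x_1 + a)^2 + (48x_1 + 8a + 16b)b$, and $bh = x_2\ell_2^2 + x_5\ell_5^2 + 4\mu_3 + 4\mu_4$ by \eqref{horn}. Adding $48x_1 + 8a + 16b$ to the two linear forms in the last line makes their coefficients nonnegative. Hence $(6x_1 + s)^2h \in \mathcal P$.

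(c) We have
\[ (\kappa x_1 + s)^3 = (2x_1 + s)(6x_1 - s)^2 + \frac{\kappa^3 - 72}{36}\,x_1(6x_1 + s)^2 + sx_1(c_1x_1 + c_2s)
\]
with $c_1 = 3\kappa^2 + 12 - \kappa^3/3$ and $c_2 = 3\kappa + 12 - \kappa^3/36$. For $\kappa = \frac{28}{3}$ we get $\kappa^3 > 72$, $c_1 = \frac{188}{81}$ and $c_2 > 17$. The claim follows from \eqref{levelone} and (b).
\end{proof}

The two lemmas combine to the following statement.

\begin{theorem} \label{th:levels}
The equality $\Q_n^{(r)} = \K_n^{(r)}$ holds if and only if $n \leq 4$ or $r \leq 1$. For $\kappa > 2$ the matrix $H_{\kappa}$ lies in the Parrilo cone of level $\lceil \pi\sqrt{\kappa/8}\, \rceil$, while the least $r$ with $H_{\kappa} \in \Q_5^{(r)}$ is between $0.29\,\kappa$ and $\lceil \kappa/2 \rceil$.
\end{theorem}

\begin{proof}
The cases of equality are known \cite{Diananda,PVZ}. For $r \geq 2$ choose $\kappa_2 = 6$, $\kappa_3 = \frac{28}{3}$, and $\kappa_r = 2/\sin^2\frac{\pi}{2r}$ for $r \geq 4$. Then $H_{\kappa_r} \in \K_5^{(r)}$ by Lemma~\ref{lem:Klevel}. The quantity $(1 + 2/\kappa_r)^r$ equals $\frac{16}{9}$ for $r = 2$ and $\frac{4913}{2744}$ for $r = 3$. It is below $1.73$ for $r = 4$, and at most $e^{\pi^2/(4r)} < 1.64$ for $r \geq 5$. All these numbers are smaller than $\frac95$, so $H_{\kappa_r} \notin \Q_5^{(r)}$ by Lemma~\ref{lem:Qlevel}.

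For $n > 5$ replace $x_5$ by $x_5 + \dots + x_n$ in the quadratic form of $H_{\kappa_r}$. This preserves a representation \eqref{Kcert}. A representation \eqref{Qcert} of the new form would yield one of the old form on setting $x_6 = \dots = x_n = 0$.

The bounds on the levels of $H_{\kappa}$ follow from Lemma~\ref{lem:Klevel}(a) and Lemma~\ref{lem:Qlevel}, because $\sin t \leq t$, $\ln(1 + t) \leq t$ for $t \geq 0$, and $\frac12\ln\frac95 > 0.29$.
\end{proof}

Let us finally note that the proof of Theorem~\ref{th:union} gives no bound on $r'$. We do not know whether $\K_n^{(r)}$ is always contained in a single cone $\Q_n^{(r')}$. By Theorem~\ref{th:levels} with $\kappa = 8r^2/\pi^2$, such an inclusion requires $r' \geq 0.23\,r^2$ when $n \geq 5$ and $r \geq 2$.

\begin{thebibliography}{99}

\bibitem{BV} J.~Baek and L.F.~Vargas. Sum-of-squares certificates for copositive matrices via recursive identities: the de Klerk--Pasechnik conjecture and Hoffman--Pereira matrices. arXiv:2609.01010, 2026.

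\bibitem{BSS} S.~Burgdorf, C.~Scheiderer, and M.~Schweighofer. Pure states, nonnegative polynomials and sums of squares. \emph{Comment. Math. Helv.}, 87, 2012.

\bibitem{dKP} E.~de Klerk and D.V.~Pasechnik. Approximation of the stability number of a graph via copositive programming. \emph{SIAM J. Optim.}, 12, 2002.

\bibitem{Diananda} P.H.~Diananda. On non-negative forms in real variables some or all of which are non-negative. \emph{Proc. Cambridge Philos. Soc.}, 58, 1962.

\bibitem{DDGH} P.J.C.~Dickinson, M.~D\"ur, L.~Gijben, and R.~Hildebrand. Scaling relationship between the copositive cone and Parrilo's first level approximation. \emph{Optim. Lett.}, 7, 2013.

\bibitem{DH} P.J.C.~Dickinson and R.~Hildebrand. Considering copositivity locally. \emph{J. Math. Anal. Appl.}, 437, 2016.

\bibitem{HA} R.~Hildebrand and A.~Afonin. On the structure of the $6 \times 6$ copositive cone. arXiv preprint, 2022.

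\bibitem{LV} M.~Laurent and L.F.~Vargas. Exactness of Parrilo's conic approximations for copositive matrices and associated low order bounds for the stability number of a graph. \emph{Math. Oper. Res.}, 48, 2023.

\bibitem{Parrilo} P.A.~Parrilo. \emph{Structured semidefinite programs and semialgebraic geometry methods in robustness and optimization}. PhD thesis, California Institute of Technology, 2000.

\bibitem{PVZ} J.~Pe\~na, J.~Vera, and L.F.~Zuluaga. Computing the stability number of a graph via linear and semidefinite programming. \emph{SIAM J. Optim.}, 18, 2007.

\bibitem{SV} M.~Schweighofer and L.F.~Vargas. Sum-of-squares certificates for copositivity via test states. \emph{SIAM J. Appl. Algebra Geom.}, 8, 2024.

\bibitem{SZ} J.~Shen and H.~Zhong. Explicit separators for consecutive levels of Parrilo's sum-of-squares hierarchy over the copositive cone. arXiv:2608.27743, 2026.

\bibitem{VVD} L.F.~Vargas, J.C.~Vera, and P.J.C.~Dickinson. Low degree sum-of-squares bounds for the stability number: a copositive approach. arXiv preprint, 2025.

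\bibitem{ZVP} L.F.~Zuluaga, J.~Vera, and J.~Pe\~na. LMI approximations for cones of positive semidefinite forms. \emph{SIAM J. Optim.}, 16, 2006.

\end{thebibliography}

\end{document}
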